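# Survival, phase coexistence and final size of three-dimensional Bose-Fermi droplets at nonzero temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations indicate that a heated Bose-Fermi droplet can persist in free space and can coexist with its vapor in a box. We prove both statements within the hydrodynamic and Hartree-Fock descriptions, for every mass ratio and every attraction above a threshold for which we give an exact formula. In free space we bound the number of atoms in the liquid from below for all times. The bound persists when the droplet is surrounded by an arbitrarily hot, sufficiently dilute thermal cloud. In a box, a condensed liquid coexists with an uncondensed vapor whenever two explicit inequalities hold. For $^{133}$Cs-$^6$Li with $-5\le a_{BF}/a_B\le-3$ they hold at all temperatures up to 100 nK. In a large isolated box the remaining droplet is the smallest one that energy conservation allows. This determines its size, composition and temperature.

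## I. Introduction

Quantum fluctuations can arrest the collapse of an ultracold gas and turn it into a self-bound liquid [1]. Such droplets have been produced in dipolar gases and Bose-Bose mixtures [2], and the effect of temperature on the latter has been studied theoretically [3].

Rakshit *et al.* [4] predicted droplets of bosons and fermions, stabilized by the second-order energy of Viverit and Giorgini [5]. They located the critical attraction numerically. Foster *et al.* [6] extended the zero-temperature theory to resonant interactions. Earlier work at nonzero temperature addressed the collapse of the mixture [7].

The closest work is that of Lewkowicz, Brewczyk, Gajda and Karpiuk [8]. They simulated thermal Cs-Li clouds with up to 14000 bosons. They found droplets that outlive the opening of the trap, cool by losing atoms, and equilibrate with a vapor when confined. Their evidence is numerical and covers one mass ratio, finite samples and finite times.

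Here we establish survival and coexistence analytically and determine the final state in a large box. The four results are:

1. An exact formula for the critical attraction.
2. A lower bound on the liquid content in free space, valid for all times and atom numbers.
3. An explicit temperature range of liquid-vapor coexistence in the thermodynamic limit.
4. An exact law for the droplet left in a large box, which shows that the energy bound behind result 2 is attained.

Three ideas are borrowed. A Weizsäcker term can be absorbed into a rescaled Planck constant [9]. Subtracting a free wave and following a modified energy is a device from the theory of wave equations with random data [10]. The competition between binding and the entropy of a large volume is known for classical clusters and solitons [11].

Section II defines the models and derives the threshold. Section III treats free space, coexistence and the final state, and Sec. IV concludes. The longer proofs are in Appendices A and B. The numerical constants are obtained by hand in Appendix C.

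## II. The cold liquid and the thermal states

We set $\hbar=m_B=a_B=k_B=1$. For the cesium parameters of Ref. [8] the unit of temperature is $20.8354\,\mu$K. Let

$$w=m_B/m_F,\qquad \eta=-a_{BF}/a_B>0,\qquad g_B=4\pi,\qquad g=-g_{BF}=2\pi(1+w)\eta .$$

The Fermi wave number is $k=(6\pi^2n_F)^{1/3}$ and the Fermi energy is $E_F(n_F)=wk^2/2$. The energy density of Refs. [4,8] is

$$\varepsilon(n_B,n_F)=\kappa n_F^{5/3}+\tfrac12 g_Bn_B^2-g\,n_Bn_F+Y, \tag{1}$$

$$Y=C_{LHY}\,n_B^{5/2}+\tfrac12 w\eta^2k^4n_B\,\hat A(\alpha),\qquad \alpha=16\pi n_B/k^2 . \tag{2}$$

Here $\kappa n_F^{5/3}=\frac35n_FE_F$, $C_{LHY}=256\sqrt\pi/15$, and $\hat A=(6\pi^2)^{-2/3}A(w,\alpha)$ is the rescaled Viverit-Giorgini function. Appendix A shows that

$$\frac{\partial Y}{\partial n_B},\ \frac{\partial Y}{\partial n_F}\ge0,\qquad \varepsilon\ge\kappa n_F^{5/3}+C_{LHY}n_B^{5/2}-b_0n_B , \tag{3}$$

with a finite constant $b_0$. Completing the square in $n_B$ also gives $\varepsilon\ge0$ for $n_F\le n_c\equiv(2g_B\kappa/g^2)^3$.

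We call $\mathcal L=\{(n_B,n_F):\varepsilon<0\}$ the *liquid range*. It is bounded, and $n_F>n_c$ throughout it.

**Theorem 1.** *The liquid range is nonempty if and only if $\eta>\eta_c(w)$, where*

$$\eta_c(w)=\min_\alpha\ \frac{24w+8\alpha^{5/2}}{5\alpha\left[\,2(1+w)-3\pi\sqrt{w\alpha\hat A(\alpha)}\,\right]} \tag{4}$$

*and the minimum is over those $\alpha>0$ for which the bracket is positive. For every $w$ we have $0<\eta_c<\infty$. Stationary droplets of the hydrodynamic equations exist if and only if $\eta>\eta_c$.*

*Proof.* Substitute $n_F=k^3/6\pi^2$ and $n_B=\alpha k^2/16\pi$ in Eq. (1):

$$\frac{\varepsilon}{k^4}=\frac{\alpha^2}{128\pi}-\frac{k}{\pi^2}\left[\frac{(1+w)\eta\alpha}{48}-\frac w{20}-\frac{\alpha^{5/2}}{60}\right]+\frac{w\eta^2\alpha\hat A}{32\pi}\,k^2 . \tag{5}$$

At fixed $\alpha$ this is a quadratic in $k$ with positive outer coefficients. It is negative for some $k>0$ exactly when the square bracket exceeds $\pi\eta\,\alpha^{3/2}(w\hat A)^{1/2}/32$. This condition is linear in $\eta$ and rearranges to Eq. (4).

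The product $\alpha\hat A$ increases from $0$ to $\infty$. The admissible $\alpha$ therefore form an interval, at both ends of which the ratio in Eq. (4) diverges. The statement on stationary droplets is proved in Appendix A. ∎

For Cs-Li, Eq. (4) gives $\eta_c<2.84$ (Appendix C), consistent with the numerical value 2.8 of Ref. [4].

From now on $\eta>\eta_c$. The largest binding energy per atom is

$$b=\max_{\mathcal L}\frac{-\varepsilon}{n_B+n_F}>0 .$$

Let $\nu_B$ and $\nu_F$ be the atom fractions at a maximizer.

For any state, let $D$ be the region of space where the densities lie in $\mathcal L$. The number of atoms in the liquid is $M=\int_D(n_B+n_F)$.

Given atom numbers $N_B,N_F>0$ with sum $N$, define the *minimal remnant*

$$R(E)=\inf\Big\{\int(n_B+n_F)\ :\ \int\varepsilon\le E,\ \ \int n_\sigma\le N_\sigma\ (\sigma=B,F)\Big\}, \tag{6}$$

where the infimum is over density profiles. It is finite for $E>E_0$, where $E_0<0$ is the infimum of $\int\varepsilon$ at these atom numbers. It has three elementary properties.

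- Two profiles can be shrunk in volume by factors $\theta$ and $1-\theta$ and placed side by side. Hence $R$ is convex, and so continuous for $E>E_0$.
- $R(E)=0$ for $E\ge0$.
- $R(E)\ge|E|/b$ for $E<0$. Equality holds if $N_\sigma\ge\nu_\sigma|E|/b$ for both species.

Following Ref. [8], we describe thermal states in two ways.

*Hydrodynamic description.* The state is a pair of fields $\psi=(\psi_B,\psi_F)$ with $n_\sigma=|\psi_\sigma|^2$. Thermal atoms appear as fluctuations of these fields. After the fermionic phase is tripled (Appendix A), the free-space equations of Ref. [8] read

$$ih_\sigma\partial_t\psi_\sigma=-c_\sigma\nabla^2\psi_\sigma+U_\sigma\psi_\sigma,\qquad U_\sigma=\partial\varepsilon/\partial n_\sigma , \tag{7}$$

with $(h_B,h_F)=(1,\frac13)$ and $(c_B,c_F)=(\frac12,\frac w{18})$. The energy is $E[\psi]=K[\psi]+\int\varepsilon$, where $K=\sum_\sigma c_\sigma\|\nabla\psi_\sigma\|_2^2$.

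*Hartree-Fock description.* The local state consists of a condensate density $n_0$ and momentum distributions $f^B\ge0$ and $0\le f^F\le1$. These carry densities $n_{th}$ and $n_F$, kinetic energy densities $t_B$ and $t_F$, and the ideal-gas entropy density $s$. With $n_B=n_0+n_{th}$, the energy density is

$$e=\varepsilon(n_B,n_F)+t_B+\big(t_F-\kappa n_F^{5/3}\big)+\tfrac12g_B\big(n_B^2-n_0^2\big)\ \ge\ \varepsilon . \tag{8}$$

Variation of $e-Ts$ gives the self-consistent equations of Ref. [8], with one difference. We evaluate $Y$ at $n_B$, as the hydrodynamic equations do, whereas the thermometry of Ref. [8] evaluates it at $n_0$. With the latter choice the energy of an uncondensed mixture is unbounded below, and there is no global equilibrium.

## III. Bose-Fermi droplets at nonzero temperatures

### A. Droplet evolution in free space

Write the initial fields as $\varphi+z_0$, with a core $\varphi\in H^1(\mathbb R^3)$ and a halo $z_0\in H^3(\mathbb R^3)$. The halo may be absent, and the core may contain arbitrary fluctuations. Let $z(t)$ evolve from $z_0$ under Eq. (7) with $U_\sigma=0$. Define

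$$\delta=\|z_0\|_{12}+\int_0^\infty\|\partial_tz\|_{12}\,dt ,$$

where $\|\cdot\|_q$ is the $L^q$ norm.

**Theorem 2.** *Equation (7) has a unique global solution, and for all $t\ge0$*

$$M(t)\ \ge\ R\big(E[\varphi]+C\delta\big)\ \ge\ \frac{-E[\varphi]-C\delta}{b}. \tag{9}$$

*The constant $C$ depends only on $w$, $\eta$ and an upper bound for the $H^1$ norms of $\varphi$ and $z_0$.*

The proof is in Appendix A. Without a halo, Eq. (9) says that a cloud of negative energy always keeps at least $|E|/b$ atoms at liquid density.

As an example, take a uniform ball of optimally bound liquid with a surface layer of unit thickness. Its energy is $-bN+O(N^{2/3})$. After an energy $Q$ is injected in any manner, the number of atoms outside the liquid never exceeds $Q/b+O(N^{2/3})$.

Negative total energy is not necessary for survival. To see this, let $z_0$ be a bosonic thermal cloud of $N_h$ atoms with temperature $T_h$ and radius $\rho$. We model it as a centered complex Gaussian field whose covariance is the Boltzmann density matrix of a harmonic trap,

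$$\langle z_0(\mathbf r)z_0^*(\mathbf r')\rangle=\frac{N_h}{(2\pi\rho^2)^{3/2}}\exp\left[-\frac{|\mathbf r+\mathbf r'|^2}{8\rho^2}-\frac{T_h|\mathbf r-\mathbf r'|^2}{2}\right]. \tag{10}$$

**Corollary.** *Fix a core with $E[\varphi]<0$, any $N_h$ and $T_h$, and any $\theta<1$. As $\rho\to\infty$, the probability that $M(t)\ge\theta|E[\varphi]|/b$ for all $t\ge0$ tends to one.*

The halo has mean kinetic energy $\frac32N_hT_h$, which is unrestricted. So is the fraction of thermal atoms. Neither quantity can therefore decide the fate of a droplet by itself.

### B. Coexistence as a function of temperature and attraction

At given $T$ and $\mu=(\mu_B,\mu_F)$, a *phase* is a global minimizer of

$$\omega=e-Ts-\mu_Bn_B-\mu_Fn_F ,$$

and the pressure is $-\min\omega$. Two phases coexist when both minimize $\omega$ at the same $T$ and $\mu$. Let $\lambda=\sqrt{2\pi/T}$ and $n_T=\zeta(3/2)/\lambda^3$.

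**Theorem 3.** *Let $\lambda\ge10$. Suppose that for some $u\ge0$, with $x=(u+g_Bn_T)/g$,*

$$E_F(x)^2\ \ge\ g^2n_T^2+\frac{\pi^2T^2}{3}, \tag{11}$$

$$\max_{n_B,n_F}\big[-\varepsilon-u\,n_B\big]\ >\ \big[\zeta(5/2)+w^{-3/2}\big]\frac{T}{\lambda^3}+\frac{g_Bn_T^2}{4}. \tag{12}$$

*Then every ray $\mu=(-u,0)-\tau(\theta_B,\theta_F)$ with $\theta_B,\theta_F>0$ contains a point $\tau>0$ at which two phases coexist:*

- *a liquid with $n_0>0$, $n_B>n_T$ and $n_F>x$;*
- *a vapor with $n_0=0$, $n_B\le n_T$ and $n_F<x$.*

*For every $w$ and every $\eta>\eta_c(w)$ there is a $T_*>0$ such that the hypotheses hold for all $0<T\le T_*$. For Cs-Li with $3\le\eta\le5$ one may take $T_*=100$ nK.*

The proof is in Appendices B and C. A box whose mean densities lie between those of the two phases can accordingly be in equilibrium with liquid in one part and vapor in the rest.

Hartree-Fock theory also has a well-known spurious jump at Bose condensation, which in a pure Bose gas occurs at $\mu_B>0$. The transition found here has both chemical potentials negative, so the condensate exists only because the fermions bind it. For fixed $u>0$, the dense phase approaches the self-bound zero-pressure liquid as $T\to0$ (Appendix B).

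### C. Final droplet as a function of energy and atom number

Consider an isolated box of volume $V$. Let $S(E,V)$ be the supremum of the Hartree-Fock entropy $\int s$ at atom numbers $N_B,N_F$ and energy at most $E$. Since the theory is local, this is a bulk problem, and $V\to\infty$ means a large volume per atom.

**Theorem 4.** *Let $E>E_0$. As $V\to\infty$,*

$$\frac{S(E,V)}{\ln (V/N)}\ \to\ N-R(E),\qquad M\ \to\ R(E). \tag{13}$$

*The second limit holds for all states whose entropy is within $o(\ln V)$ of the supremum. In particular:*

*(a) If $E\ge0$, no liquid remains.*

*(b) If $E<0$ and $N_\sigma>\nu_\sigma|E|/b$ for both species, then*

$$M\to\frac{|E|}{b},\qquad T\ln\frac VN\to b , \tag{14}$$

*where $1/T=\partial S/\partial E$. The liquid densities concentrate on the maximizers of the binding energy per atom, at which $U_B=U_F=-b$.*

The proof is in Appendix B. Equilibrium in a large box thus saturates the halo-free bound of Theorem 2. In case (b), each additional energy $b$ removes one atom from the liquid.

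Case (b) also selects the composition. The remnant forgets the initial ratio $N_B/N_F$ and adjusts until the two species are equally bound. This resembles the evaporation attractor of hot nuclei [12]. The selection rule differs from that of Ref. [4], which minimizes the energy *density* along the zero-pressure line.

Finally, the two geometries differ at positive energy. A large box evaporates the droplet completely, whereas in free space the droplet can survive because the halo leaves before sharing its energy.

## IV. Conclusions

For every mass ratio, Eq. (4) is the exact threshold for stationary Bose-Fermi droplets. Above it, heated droplets survive for all times under the conditions of Theorem 2, and the liquid coexists with a vapor over an explicit temperature range. In a large box the size, composition and temperature of the final droplet follow from the cold equation of state alone.

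These results have limits. They concern the models (7) and (8), which omit three-body loss and whose perturbative input is not fully controlled at droplet densities [6]. Theorem 2 gives no cooling rate and does not exclude a splitting into several drops. We have not evaluated its halo constant $C$ for the clouds of Ref. [8]. The value 100 nK is a lower bound on the coexistence range, and it lies below the initial temperatures used in those simulations.

## Appendix A: Hydrodynamic equations

### 1. The equation of state

Set $\varsigma=\sqrt{p^2+\alpha}$ and $c=w(p+2q\Omega)$. Let $\int'$ denote integration with weight $q^2dq\,d\Omega$ over the region $0<q<1$, $|\Omega|<1$, $q^2+p^2+2pq\Omega>1$. In this region $c>0$. The integral defining $A$ in Refs. [5,8] gives

$$\hat A(\alpha)=\hat A(0)+\frac{2(1+w)^2}{\pi^2w}\int_0^\infty p^2dp\int'\left[\frac1{p(p+c)}-\frac1{\varsigma(\varsigma+c)}\right]. \tag{A1}$$

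The value at $\alpha=0$ is known [13,5]. In terms of $w$ it is

$$\hat A(0)=\frac{2w^2\ln w-w^2+1}{\pi^2w(w-1)^2}, \tag{A2}$$

with limit $2/\pi^2$ at $w=1$. It is positive, because the numerator vanishes at $w=1$ and has derivative $4w\ln w$.

Insert the identity

$$\frac1{\varsigma(\varsigma+c)}=\frac2\pi\int_0^\infty\frac{c\,dy}{(c^2+y^2)(\varsigma^2+y^2)}$$

into Eq. (A1). It expresses $\hat A-\hat A(0)$ as a positive superposition of the functions $\alpha/(\alpha+p^2+y^2)$. Therefore

$$\hat A\ge\hat A(0),\qquad 0\le\alpha\hat A'\le\hat A,\qquad \alpha^2|\hat A''|\le2\hat A . \tag{A3}$$

Let $W$ be the second term of $Y$. Then $\partial W/\partial n_B\ge0$, and

$$\frac{\partial W}{\partial n_F}=\frac W{n_F}\Big(\frac43-\frac{2\alpha\hat A'}{3\hat A}\Big)\ge0 .$$

This proves Eq. (3), with $b_0=\max_k\big[gk^3/6\pi^2-w\eta^2\hat A(0)k^4/2\big]$.

For an upper bound, note that the bracket in Eq. (A1) equals

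$$\frac1c\Big(\frac1p-\frac1\varsigma\Big)\Big[1-\frac{p\,\varsigma}{(p+c)(\varsigma+c)}\Big]\le\frac1c\Big(\frac1p-\frac1\varsigma\Big).$$

Also $\int'(p+2q\Omega)^{-1}=\frac p2L(p/2)$, where $L$ is the static Lindhard function:

$$L(y)=1-\sum_{j\ge1}\frac{y^{2j}}{4j^2-1}\quad(y\le1),\qquad L(y)=\sum_{j\ge1}\frac{y^{-2j}}{4j^2-1}\quad(y\ge1).$$

Hence

$$\hat A(\alpha)\le\hat A(0)+\frac{(1+1/w)^2}{\pi^2}J(\alpha),\qquad J=\int_0^\infty p^2L(p/2)\Big(1-\frac p\varsigma\Big)dp . \tag{A4}$$

Since $p^2L(p/2)\le4$, we have $J\le4\sqrt\alpha$. It follows that $W\le C(n_Bn_F^{4/3}+n_B^{3/2}n_F)$.

By Eq. (A3), $|\partial_\sigma W|\le CW/n_\sigma$ and $|\partial_\sigma\partial_{\sigma'} W|\le CW/(n_\sigma n_{\sigma'})$. Together with the power-law terms of $\varepsilon$, this gives

$$|U_\sigma|+|\nabla_\psi(U_\sigma\psi_\sigma)|\le C\big(|\psi|^{4/3}+|\psi|^3\big). \tag{A5}$$

The derivative is taken away from the planes $\psi_B=0$ and $\psi_F=0$. The resulting Lipschitz bound extends to these planes by continuity.

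### 2. Global solutions

Write the fermionic pseudo-field of Ref. [8] as $\sqrt{n_F}\,e^{i\vartheta}$. With the Weizsäcker coefficient $1/9$, its equation is equivalent to

$$\partial_tn_F+w\nabla\!\cdot(n_F\nabla\vartheta)=0,\qquad \partial_t\vartheta+\frac w2|\nabla\vartheta|^2-\frac w{18}\frac{\nabla^2\sqrt{n_F}}{\sqrt{n_F}}+U_F=0 .$$

These are the Madelung equations of Eq. (7) for the single-valued field $\psi_F=\sqrt{n_F}\,e^{3i\vartheta}$. At zeros of $n_F$, where the original form is singular, we take Eq. (7) as the definition.

We use the standard $H^1$ theory of the nonlinear Schrödinger equation [14]. Suppose that a gauge-invariant gradient nonlinearity has a local Lipschitz constant $O(1+|\psi|^a)$ with $a<4$. Then each initial state in $H^1(\mathbb R^3)$ has a unique maximal solution. This solution conserves energy and atom numbers, and it is global if its $H^1$ norm stays bounded. The argument applies componentwise to our system, with $a=3$ by Eq. (A5).

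Since $\varepsilon\ge-b(n_B+n_F)$, we have

$$K[\psi(t)]\le E+bN . \tag{A6}$$

The solution is therefore global.

### 3. Proof of Theorem 2

By Eq. (A6) and the Sobolev inequality, $\psi(t)$ is bounded in $L^2\cap L^6$ uniformly in time. Equation (A5) gives $|U_\sigma\psi_\sigma|\le C(|\psi|^{7/3}+|\psi|^4)$. The exponents $\frac73\cdot\frac{12}{11}$ and $4\cdot\frac{12}{11}$ both lie in $[2,6]$, so

$$\sup_t\|U_\sigma\psi_\sigma\|_{12/11}\le C . \tag{A7}$$

With $\langle f_1,f_2\rangle=\int f_1^*f_2$, define the modified energy

$$\tilde E(t)=K[\psi-z]+\int\varepsilon(\psi)=E[\psi]+K[z]-2\,\mathrm{Re}\sum_\sigma\langle\psi_\sigma,ih_\sigma\partial_tz_\sigma\rangle .$$

Both $E[\psi]$ and $K[z]$ are constant. The field $\partial_tz$ is itself a free wave in $H^1$, so the Laplacian terms cancel when the last term is differentiated. This leaves

$$\frac{d\tilde E}{dt}=2\,\mathrm{Re}\sum_\sigma\langle U_\sigma\psi_\sigma,\partial_tz_\sigma\rangle .$$

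By Eq. (A7) and Hölder's inequality, $\tilde E(t)\le\tilde E(0)+C\int_0^\infty\|\partial_tz\|_{12}\,dt$. The same estimate along the segment from $\varphi$ to $\varphi+z_0$ gives $\tilde E(0)\le E[\varphi]+C\|z_0\|_{12}$.

Outside $D(t)$ we have $\varepsilon\ge0$. Thus

$$\int_{D(t)}\varepsilon\ \le\ \tilde E(t)\ \le\ E[\varphi]+C\delta .$$

The densities restricted to $D(t)$ are therefore admissible in Eq. (6), which proves Eq. (9). ∎

### 4. Proof of the corollary

Take $\rho\ge T_h^{-1/2}$. Set $\rho_t^2=\rho^2+T_ht^2$, $\mathbf X=(\mathbf r+\mathbf r')/2$ and $\mathbf d=\mathbf r-\mathbf r'$. Free evolution turns the covariance (10) into

$$\frac{N_h}{(2\pi\rho_t^2)^{3/2}}\exp\left[-\frac{X^2}{2\rho_t^2}+\frac{iT_ht\,\mathbf X\cdot\mathbf d}{\rho_t^2}-\frac{T_h\rho^2d^2}{2\rho_t^2}\right].$$

At $\mathbf d=0$, the first derivatives of the exponent are $O(\sqrt{T_h}\,X/\rho_t)$ and its second derivatives are $O(T_h)$. Applying $\nabla_{\mathbf r}^2\nabla_{\mathbf r'}^2$ gives

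$$\langle|\partial_tz(\mathbf r,t)|^2\rangle\le C\,T_h^2N_h\,\rho_t^{-3}(1+r/\rho_t)^4e^{-r^2/2\rho_t^2}.$$

A complex Gaussian variable $Z$ satisfies $\langle|Z|^{12}\rangle=6!\,\langle|Z|^2\rangle^6$. Hence

$$\big\langle\|\partial_tz\|_{12}\big\rangle\le CT_hN_h^{1/2}\rho_t^{-5/4},\qquad \big\langle\|z_0\|_{12}\big\rangle\le CN_h^{1/2}\rho^{-5/4}.$$

Integration over time gives $\langle\delta\rangle=O(\rho^{-1/4})$. Meanwhile $\langle\|z_0\|_{H^1}^2\rangle=N_h(1+3T_h)$ does not depend on $\rho$. By Markov's inequality, the term $C\delta$ in Eq. (9) tends to zero in probability. ∎

### 5. Stationary droplets

A stationary droplet is a nonzero solution $\psi_\sigma=e^{-i\mu_\sigma t/h_\sigma}\varphi_\sigma$ with $\varphi\in H^1$.

*Necessity of $\eta>\eta_c$.* By Eq. (A5), $U_\sigma\in L^{3/2}(\mathbb R^3)$. A Schrödinger operator with such a potential has no positive eigenvalue [15], so $\mu_\sigma\le0$ for each nonzero component. The virial (Pohozaev) identity reads

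$$K+3\int(\varepsilon-\mu_Bn_B-\mu_Fn_F)=0 .$$

If $\varepsilon\ge0$ for all densities, it forces $\varphi=0$.

*Sufficiency.* We use a theorem of Brezis and Lieb [16]. Let $G\in C^1(\mathbb R^m)$ satisfy $G(0)=0$ and $|\nabla G|\le C(1+|\varphi|^5)$. Let $G$ be nonpositive for small and for large arguments, and positive somewhere. Then $-\nabla^2\varphi=\nabla G(\varphi)$ has a nonzero solution on $\mathbb R^3$ with $\nabla\varphi\in L^2$, $\varphi\in L^6$ and $G(\varphi)\in L^1$.

Apply this to $G=-\varepsilon-\frac b2(n_B+n_F)$, after absorbing the constants $c_\sigma$ into the fields. Near zero, $G\le-\frac b4(n_B+n_F)$, so the solution also lies in $L^2$. This completes the proof of Theorem 1. ∎

## Appendix B: Self-consistent Hartree-Fock method

### 1. Proof of Theorem 3

Minimizing over $f^B$ and $f^F$ at fixed densities produces the ideal-gas free energy densities $F_B(n_{th})$ and $F_F(n_F)$:

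$$\omega=F_B+F_F+g_Bn_B^2-\tfrac12g_Bn_0^2-g\,n_Bn_F+Y-\mu_Bn_B-\mu_Fn_F . \tag{B1}$$

We may assume $n_{th}\le n_T$. Beyond $n_T$ the function $F_B$ is constant, so moving the excess into $n_0$ lowers $\omega$.

By Eq. (3), $\omega$ tends to infinity at large densities, locally uniformly in $\mu$. Minimizers therefore exist. They have $n_{th},n_F>0$, because $F_B'$ and $F_F'$ tend to $-\infty$ at zero density.

**Step 1: two consequences of stationarity.** Variation with respect to $n_F$, together with Eq. (3), gives

$$g\,n_B\ge F_F'(n_F)-\mu_F . \tag{B2}$$

If $n_0>0$, variation with respect to $n_0$ and $n_{th}$ gives

$$g\,n_F\ge g_B(n_0+2n_{th})-\mu_B,\qquad n_{th}=\lambda^{-3}g_{3/2}\big(e^{-g_Bn_0/T}\big). \tag{B3}$$

Comparing a decreasing sum with its integral,

$$\zeta(3/2)-g_{3/2}(e^{-y})=\sum_{j\ge1}\frac{1-e^{-jy}}{j^{3/2}}\le2\sqrt{\pi y}.$$

Consequently, for $\lambda\ge10$,

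$$n_0+2n_{th}\ \ge\ 2n_T+n_0-\frac4{\lambda^3}\sqrt{\frac{\pi g_Bn_0}{T}}\ \ge\ 2n_T-\frac{8\pi}{\lambda^4}\ >\ n_T . \tag{B4}$$

The last step uses $8\pi/\zeta(3/2)<10$.

**Step 2: the ideal Fermi gas.** At ideal-gas chemical potential $\bar\mu=F_F'(n_F)$, an integration by parts gives $E_F(n_F)^{3/2}=\langle(\bar\mu+T\xi)_+^{3/2}\rangle$. Here $\xi$ has the logistic distribution, with mean $0$ and variance $\pi^2/3$. Jensen's inequality then yields

$$E_F(n_F)^2<\bar\mu^2+\pi^2T^2/3 .$$

By Eq. (11), the density at $\bar\mu=gn_T$ is smaller than $x$. Hence $F_F'(n_F)>gn_T$ whenever $n_F\ge x$.

**Step 3: there are only two kinds of phase.** Let $\mu_B\le-u$ and $\mu_F\le0$.

- If $n_0>0$, Eqs. (B3) and (B4) give $gn_F>g_Bn_T+u$, that is, $n_F>x$.
- If $n_F\ge x$, Eq. (B2) and Step 2 give $n_B>n_T$, and hence $n_0>0$.

Every phase is therefore a liquid or a vapor in the sense of the theorem. No phase has $n_F=x$.

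**Step 4: each kind occurs.** For a vapor, use $Y\ge0$ and the ideal-gas bounds $-F_B\le\zeta(5/2)T/\lambda^3$ and $-F_F\le w^{-3/2}T/\lambda^3$. The remaining terms of $-\omega$ are at most

$$n_B(gx-u)-g_Bn_B^2=g_Bn_B(n_T-n_B)\le g_Bn_T^2/4 .$$

So the pressure of a vapor is at most the right side of Eq. (12).

At $\tau=0$, zero-temperature trial states show that the pressure is at least the left side of Eq. (12). All phases at $\tau=0$ are therefore liquids.

Along the ray, any state with $n_F\ge x$ has $\omega\ge\min\omega|_{\tau=0}+\tau\theta_Fx$. For large $\tau$ this exceeds the value zero of the vacuum, so all phases are then vapors.

**Step 5: coexistence.** Consider the set of $\tau\ge0$ that admit a phase with $n_F\ge x$, and the set that admit a phase with $n_F\le x$. Both are closed, by compactness and continuity. Both are nonempty, and together they cover $[0,\infty)$. They therefore intersect, and by Step 4 they do so at some $\tau>0$. Step 3 identifies the two phases.

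**Step 6: range of validity.** Fix $u$ and divide Eq. (11) by $T^2$. The left side is then proportional to $[(u+g_Bn_T)/T^{3/2}]^{4/3}$, which does not increase with $T$, while the right side increases. The right side of Eq. (12) also increases. Both conditions thus persist when $T$ is lowered.

If $\eta>\eta_c$, choose $0<u<\max_{\mathcal L}(-\varepsilon/n_B)$. The left sides of Eqs. (11) and (12) then stay bounded away from zero as $T\to0$, while the right sides vanish. ∎

Finally, let $T\to0$ at fixed $u>0$. By Step 4 the coexistence pressure tends to zero and $\tau$ stays bounded. Also, $\omega$ tends locally uniformly to $\varepsilon-\mu_Bn_B-\mu_Fn_F$. Any limit of the dense phase therefore minimizes this function with value zero, and has $n_F\ge u/g$. This forces $n_B>0$ and $\varepsilon\le-un_B<0$, so the limit is a self-bound zero-pressure liquid.

### 2. Proof of Theorem 4

We keep $N$ fixed, so that $\ln(V/N)=\ln V+O(1)$.

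**Upper bound.** Equations (3) and (8) give $\int(t_B+t_F)\le E+b_0N$. The Gibbs variational principle for ideal gases, at unit temperature and chemical potential $-y\le0$, gives

$$s\le t_B+t_F+y(n_B+n_F)+Ce^{-y}.$$

Use $y=0$ on $D$, whose volume is at most $N_F/n_c$, and $y=\ln V$ elsewhere. Then

$$\int s\le(N-M)\ln V+C , \tag{B5}$$

with $C$ independent of $V$. Since $e\ge\varepsilon$ everywhere and $\varepsilon\ge0$ outside $D$, we have $\int_D\varepsilon\le E$. Thus $M\ge R(E)$.

**Lower bound.** Take $0<\gamma<E-E_0$. Choose a profile admissible for $R(E-\gamma)$ that contains $M'\le R(E-\gamma)+\gamma$ atoms. Deleting the part with densities outside $\mathcal L$ keeps it admissible, so we may assume that it occupies a finite volume. Realize this profile at zero temperature, where $e=\varepsilon$.

Spread the other atoms uniformly over the rest of the box, as ideal gases at a fixed temperature $T_1<2\gamma/3N$. As $V\to\infty$, their interaction energy vanishes and their kinetic energy tends to $\frac32T_1(N-M')<\gamma$. For large $V$ the total energy is below $E$, and the entropy is $(N-M')\ln V+O(1)$.

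Letting $\gamma\to0$ and using the continuity of $R$ proves the first limit in Eq. (13). The second follows from Eq. (B5) and $M\ge R(E)$. Statement (a) follows from $R(E)=0$.

**Statement (b).** Here $R=-E/b$ in a neighborhood of $E$. The entropy $S$ is concave in $E$, because two states can share the box in any proportion. Derivatives of concave functions converge wherever the limit is differentiable. Hence $1/(T\ln V)\to1/b$.

Moreover,

$$0\le\int_D\big[\varepsilon+b(n_B+n_F)\big]\le E+bM\to0 .$$

The integrand is continuous and nonnegative on the compact closure of $\mathcal L$. It vanishes only at the maximizers of the binding energy per atom, so the liquid concentrates there. At these points its gradient vanishes, which means $U_B=U_F=-b$. ∎

## Appendix C: Numerical details

We take $w=22.095$ and $\alpha=1.8$. Equation (A2) gives $\hat A(0)<0.02613$.

The series for $L$ imply

$$p^2L(p/2)\le p^2-\frac{p^4}{12}\quad(p\le2),\qquad p^2L(p/2)\le\frac43+\frac8{3p^2}\quad(p\ge2).$$

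Set $\Delta_j=(4+\alpha)^{j/2}-\alpha^{j/2}$. The two ranges contribute to $J$ at most

$$\frac{32}{15}-\frac{\Delta_3}3+\alpha\Delta_1+\frac1{12}\Big(\frac{\Delta_5}5-\frac{2\alpha\Delta_3}3+\alpha^2\Delta_1\Big)<0.6128,$$

$$\frac43\big(\sqrt{4+\alpha}-2\big)+\frac83\Big(\frac12-\frac{\operatorname{arsinh}(\sqrt\alpha/2)}{\sqrt\alpha}\Big)<0.6284 .$$

Thus $J<1.242$, and Eq. (A4) gives $\hat A(1.8)<0.164$. Inserting this in Eq. (4) yields $\eta_c<565.06/199.07<2.84$.

Now let $T=0.0048$, which is just above 100 nK. Then $\lambda=36.18$, $n_T=5.516\times10^{-5}$, and the right side of Eq. (12) is below $1.47\times10^{-7}$. Condition (11) is equivalent to

$$u\ge u_{\min}=\frac{g}{6\pi^2}\Big(\frac2w\Big)^{3/2}\Big(g^2n_T^2+\frac{\pi^2T^2}3\Big)^{3/4}-g_Bn_T .$$

Choose $u=1.3\times10^{-4}+10^{-3}(\eta-3)$. Test Eq. (12) at $\alpha=1.8$ and $k=0.138$, where $n_B=6.82\times10^{-4}$. Equation (5) then gives the following values.

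| $\eta$ | $u$ | $u_{\min}$ | $-\varepsilon$ | $-\varepsilon-un_B$ |
|---|---|---|---|---|
| 3 | $1.30\times10^{-4}$ | $<1.25\times10^{-4}$ | $>2.50\times10^{-7}$ | $>1.6\times10^{-7}$ |
| 5 | $2.13\times10^{-3}$ | $<2.08\times10^{-3}$ | $>1.86\times10^{-6}$ | $>4.0\times10^{-7}$ |

Both conditions hold at both endpoints. As functions of $\eta$, $u$ is linear, $u_{\min}$ is convex, and $-\varepsilon-un_B$ at fixed densities is concave. The conditions therefore hold throughout $3\le\eta\le5$, and by Step 6 at all lower temperatures.
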